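\documentclass[a4paper,11pt]{article}
\usepackage{pos}

\title{The non-forward axial $\gamma W$-box in semileptonic kaon decays and the determination of $V_{us}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The largest quoted uncertainty of the electromagnetic correction to $K_{\ell3}$ decays comes from replacing the physical axial $\gamma W$-box by its forward, SU(3)-symmetric limit. I will compute the difference to first order in SU(3) breaking. At leading order in $1/N_c$ for the contact terms, the physical box equals the forward box at the mean squared meson mass, plus chiral logarithms and two constants, one of which obeys a sum rule. The muon channels contain in addition a logarithm fixed by the chiral anomaly. With estimates of the two constants, the non-forward uncertainty in $K^+_{\ell3}$ falls from $3.8\times10^{-4}$ to $2.4\times10^{-4}$, and the box uncertainty in the $K^+$--$K^0$ difference is halved. The precision in $K^0_{\ell3}$ does not improve.}

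\begin{document}
\maketitle

\section{Introduction}

The first row of the Cabibbo-Kobayashi-Maskawa matrix currently misses the unitarity condition
\begin{equation}
|V_{ud}|^2+|V_{us}|^2+|V_{ub}|^2=1
\end{equation}
by almost three standard deviations~\cite{CCHM}. The main source of $V_{us}$ in this test is the photon-inclusive semileptonic kaon ($K_{\ell3}$) decay rate,
\begin{equation}
\Gamma_{K_{\ell3}}=\frac{G_F^2V_{us}^2M_K^5C_K^2}{192\pi^3}S_\text{EW}|f_+^{K^0\pi^-}(0)|^2I^{(0)}_{K\ell}\left(1+\delta^{K\pi}_\text{SU(2)}+\delta^{K\ell}_\text{EM}\right)~,
\end{equation}
written here in the notation of Ref.\cite{Seng25}. The long-distance electromagnetic (EM) correction $\delta_\text{EM}^{K\ell}$ was computed in chiral perturbation theory (ChPT) with an uncertainty of about $2\times10^{-3}$~\cite{CGN}. Seng, Galviz, Gorchtein and Mei{\ss}ner brought this down to $(3\text{--}5)\times10^{-4}$ by combining Sirlin's representation~\cite{Sirlin} with form factors and lattice QCD~\cite{SGGM1,SGGM2}.

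The largest entry in their error budget belongs to the axial $\gamma W$-box. Lattice QCD provides this diagram only for mesons of equal mass and momentum~\cite{Feng,Ma,Yoo}. The non-forward (NF) correction needed to reach $K\to\pi$ was set to zero and given a power-counting error. To my knowledge it has not been calculated since.

In this paper I derive it at first order in SU(3) breaking, which is $\mathcal O(e^2p^4)$ in ChPT. The main result is Eq.\eqref{eq:master}. Sections 2 and 3 contain the derivation and use no hadronic model. Section 4 supplies numerical inputs, some of which are only estimates, and updates $\delta^{K\ell}_\text{EM}$. All other parts of $\delta^{K\ell}_\text{EM}$ and their errors are taken from Ref.\cite{SGGM2} without re-examination.

\section{The axial $\gamma W$-box}

\subsection{Definition and present treatment}

Consider $K(p)\to\pi(p')\ell^+(p_\ell)\nu$, with $P=p-p'$ and $t=P^2$. The box is the contraction of the lepton current $L_\lambda$ with~\cite{Seng25}
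\begin{equation}
I_\mathfrak{B}^\lambda=ie^2\int\frac{d^4q}{(2\pi)^4}\frac{M_W^2}{M_W^2-q^2}\,\frac{\epsilon^{\mu\nu\alpha\lambda}q_\alpha(T_{\mu\nu})_A}{[(p_\ell-q)^2-m_\ell^2]\,q^2}~,\label{eq:box}
\end{equation}
where $(T_{\mu\nu})_A$ is the $K\to\pi$ matrix element of the time-ordered product of the EM current and the axial weak current. The component along $(p+p')^\lambda$ shifts the vector form factor:
\begin{equation}
\delta f_+=\left(\Box^>+\Box\right)f_+(t)~.
\end{equation}
Here $\Box^>=2.16\times10^{-3}$ is the channel-independent perturbative part from $Q^2\equiv-q^2>2$~GeV$^2$. The remainder $\Box$ contributes $2\Box$ to $\delta_\text{EM}^{K\ell}$. The components along $P^\lambda$ and $p_\ell^\lambda$ belong to $\delta f_-$, whose treatment I leave unchanged.

Let $\Box_\pi(M)$ and $\Box_K(M)$ be the quark-connected forward boxes for $\pi^+\to\pi^0$ and $K^0\to\pi^-$. They are computed with degenerate valence and light sea quarks, at meson mass $M$, and with a physical strange sea quark. Refs.\cite{SGGM1,SGGM2} use
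\begin{equation}
\Box^{K^0}=\Box_K(M_\pi)=0.278(44)\times10^{-3}~,\quad\Box^{K^+}=2\Box_\pi(M_\pi)-\Box_K(M_\pi)=1.064(71)\times10^{-3}~.\label{eq:old}
\end{equation}
Their NF error is each value times $M_K^2/\Lambda_\chi^2\approx0.18$, with $\Lambda_\chi=4\pi F_\pi$.

\subsection{Kinematics}

The form factor shape in $I^{(0)}_{K\ell}$ is fitted to data from which the box has not been subtracted. Any $t$-dependence of $\Box$ is thus already contained in $I^{(0)}_{K\ell}$, and only the value at $t=0$ is needed.

For $t=0$ and $m_\ell=0$ the two leptons are collinear, as in Adler's forward configuration~\cite{Adler}:
\begin{equation}
p_\ell=\xi P~,\qquad L^\lambda\propto P^\lambda~,\qquad P\cdot p=P\cdot p'=\frac{\Delta}{2}~,\qquad\Delta\equiv M_K^2-M_\pi^2~.
\end{equation}
The tree-level distribution of $\xi$ is $6\xi(1-\xi)$, so $\xi\to1/2$ in any term linear in $\xi$. The muon mass is restored in Section~\ref{sec:photon}.

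\subsection{Flavor labels}

I work in the isospin limit. The decaying quark line is labeled 1, the line it turns into 2, and the spectator 3. The charges are $Q_1=-1/3$ and $Q_2=2/3$, with $Q_3=-1/3$ for $K^0$ and $Q_3=2/3$ for $K^+$. Quark masses are normalized so that $M_K^2=m_1+m_3$ and $M_\pi^2=m_2+m_3$ at lowest order. I abbreviate
\begin{equation}
Q_\pm=Q_1\pm Q_2~,\quad Z=Q_+-2Q_3~,\quad\Sigma=M_K^2+M_\pi^2~,\quad\sigma=m_1+m_2-2m_3~.
\end{equation}
In the physical decays $Q_+=1/3$, $Q_-=-1$ and $\sigma=\Delta$, while $Z=+1$ for $K^0$ and $Z=-1$ for $K^+$.

\section{ChPT evaluation of $\Box$}

\subsection{Leading order}

Hard photons in Eq.\eqref{eq:box} generate a local operator $L_\lambda O^\lambda$. It is linear in the left-handed weak flavor matrix $T$ and in the charge matrix $Q$. With $U=e^{i\phi}$ and $m$ the mass matrix, the building blocks are
\begin{align}
l&=iU^\dagger\partial U=-\partial\phi+\tfrac i2[\phi,\partial\phi]+\dots~,&\chi_+&=U^\dagger m+mU=2m+i[m,\phi]+\dots~,\nonumber\\
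\tilde Q&=U^\dagger QU=Q+i[Q,\phi]+\dots~,&\chi_-&=U^\dagger m-mU=-i\{m,\phi\}+\dots~,\label{eq:blocks}
\end{align}
where the Lorentz index is suppressed. The left-handed part of the EM current enters through $Q$, and the right-handed part through $\tilde Q$. I call the corresponding operators LL and LR, and write $\bar Q$ for either matrix. CP invariance pairs each operator with its reverse ordering, which makes $\Box$ symmetric under $1\leftrightarrow2$.

The leading operator is~\cite{KNRT,DGM}
\begin{equation}
O=a\langle T\{Q,l\}\rangle+b\langle T\{\tilde Q,l\}\rangle~,\label{eq:LO}
\end{equation}
normalized so that $\langle Tl\rangle$ is the weak current. To extract the coefficient of $(p+p')^\lambda$, one replaces $\phi_{13}\partial\phi_{32}\to1$ and $\partial\phi_{13}\,\phi_{32}\to-1$, and divides by $i$. Total derivatives drop out. This gives
\begin{equation}
\Box=Q_+H+Q_3B~,\qquad H=a~,\quad B=2b~.
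\end{equation}
In particular $\Box_\pi=(2H+B)/6$ and $\Box_K=(H-B)/3$.

The same constants govern the one-meson matrix elements of two currents. For a meson of decay constant $F_P$ and momentum $k$, write the quark-connected two-vector and two-axial amplitudes at small $k$ as $F_P\,\epsilon^{\mu\nu\rho\tau}q_\rho k_\tau$ times $v(Q^2)$ and $w(Q^2)$. Both functions are normalized to approach $1/Q^2$ for free quarks. The LL and LR products are $v+w$ and $v-w$. Matching to the free-quark box, $(3\alpha/8\pi)Q_+\int dQ^2/Q^2$, fixes the overall factor:
\begin{equation}
a=\kappa(I_v+I_w)~,\qquad b=\kappa(I_v-I_w)~,\qquad I_f\equiv\int dQ^2f(Q^2)~,\qquad\kappa=\frac{3\alpha}{16\pi}~.\label{eq:DGM}
\end{equation}
These are the chiral-limit sum rules of Descotes-Genon and Moussallam~\cite{DGM}. Their connection with the forward boxes is discussed in Refs.\cite{SFGJM,CHV}. The Wess-Zumino-Witten (WZW) action~\cite{WZW} gives
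\begin{equation}
v(0)=3w(0)=\frac{3}{8\pi^2F_\pi^2}=4.48~\text{GeV}^{-2}~.\label{eq:anomaly}
\end{equation}

\subsection{Contact terms}

At the next order an operator has either three derivatives, or one derivative and one mass insertion. I keep single traces, since each further trace costs a factor $1/N_c$.

A three-derivative operator has a matrix element that depends only on momenta, that is, on $\Sigma$, $\Delta$ and $\xi\Delta$. The $1\leftrightarrow2$ symmetry then allows only $Q_+\Sigma$, $Q_3\Sigma$ and $Q_-\Delta$, once $\xi$ is averaged. Tree-level wave function renormalization multiplies the leading result by a term in $\Sigma$, so it adds no new structure.

The operators with a mass insertion are products of $T$, $\bar Q$, $l$ and $\chi_\pm$, because derivatives of $\tilde Q$ and $\chi_\pm$ are again such products. The six orderings that follow $T$ form three CP pairs for each of $\chi_\pm$. Table~\ref{tab:ops} lists them with their contributions, obtained from Eq.\eqref{eq:blocks}.

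As an example, take $\langle T\chi_+Ql\rangle$. Drawing both mesons from $l$ gives $2m_1Q_1$, and drawing one from $\chi_+$ gives $-(m_1-m_3)Q_3$. Adding the reverse ordering yields $2Q_1m_1+2Q_2m_2-Q_3\sigma$, which is the LL entry of the second row.

\begin{table}
\centering
\begin{tabular}{lcc}
\hline
Operator & LL & LR\\
\hline
$\langle\{T,\bar Q\}\{l,\chi_+\}\rangle$ & $Q_+\Sigma$ & $2Q_3\Sigma+Q_-\Delta$\\
$\langle T(\chi_+\bar Ql+l\bar Q\chi_+)\rangle$ & $\frac12(Q_+\Sigma+Z\sigma)+Q_-\Delta$ & $Q_3\Sigma$\\
$\langle[T,\bar Q][l,\chi_+]\rangle$ & $-Q_-\Delta$ $(*)$ & $-Z\sigma$ $(*)$\\
$\langle\{T,\bar Q\}[l,\chi_-]\rangle$ & $-Q_+\Sigma$ & $-Q_+\Sigma$ $(*)$\\
$\langle[T,\bar Q]\{l,\chi_-\}\rangle$ & $Q_-\Delta$ $(*)$ & $Q_-\Delta$\\
$\langle T(\chi_-\bar Ql-l\bar Q\chi_-)\rangle$ & $Q_3\Sigma$ $(*)$ & $Q_3\Sigma$\\
\hline
\end{tabular}
\caption{Operators with one mass insertion and their contributions to $\Box$. Entries marked $(*)$ are odd under the interchange of the two currents.\label{tab:ops}}
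\end{table}

There is one further symmetry. At $P=p_\ell=0$ the kernel $\epsilon^{\mu\nu\alpha\lambda}q_\alpha/q^4$ is unchanged when the two currents are interchanged. Up to total derivatives, $O^\lambda$ must therefore behave like Eq.\eqref{eq:LO} under $T\leftrightarrow\bar Q$. In the LR case the interchange is combined with parity, which reverses the sign of $\chi_-$ relative to $\chi_+$.

The odd entries of Table~\ref{tab:ops} can then occur only inside a divergence $\partial_\rho O^{\rho\lambda}$, with $O^{\rho\lambda}$ of order $p^2$. If $O^{\rho\lambda}$ contains a mass, it is proportional to $g^{\rho\lambda}$ and does not affect $\delta f_+$. If it does not, it belongs to the three-derivative class above.

It follows that a single operator produces a dependence on $\sigma$, namely the LL operator in the second row. Calling its coefficient $c/2$, I obtain
\begin{equation}
\Box_\text{tree}=Q_+H(\Sigma)+Q_3B(\Sigma)+c\left(\tfrac14Z\sigma+\tfrac12Q_-\Delta\right)+d\,Q_-\Delta~,\label{eq:tree}
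\end{equation}
where $H$ and $B$ are linear in $\Sigma$, and $d$ collects the remaining $Q_-\Delta$ terms.

The constant $c$ obeys a sum rule. In a one-meson matrix element the meson comes from $l$, so $\chi_+\to2m$ and $\chi_-\to0$. Only in the second row does $m$ sit on the inner quark line, the one that runs between the two currents. The LL operator of that row changes $a$ into $a+c\,m_\text{in}$, where $m_\text{in}$ is the mass on this line. Eq.\eqref{eq:DGM} then gives
\begin{equation}
c=\kappa\int_0^\infty dQ^2\,\frac{\partial(v+w)}{\partial m_\text{in}}~.\label{eq:sumrule}
\end{equation}
The integral converges. In the operator product expansion (OPE), the $1/Q^4$ term linear in $m_\text{in}$ flips chirality, so it cancels in $v+w$.

\subsection{Meson loops}

The LL term of Eq.\eqref{eq:LO} is $aQ_+$ times the weak current. Its loops build up $f_+(t)$ and leave $\Box$ unchanged. The LR term equals $2ib\langle TU^\dagger Q\,\partial U\rangle$ up to a total derivative. The even part of its expansion is, again up to total derivatives,
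\begin{equation}
U^\dagger Q\,\partial U\simeq\phi Q\partial\phi+\tfrac16\left(\partial\phi\,Q\phi^3-\phi^3Q\partial\phi\right)+\tfrac14\phi^2Q\,\partial(\phi^2)+\dots\label{eq:expand}
\end{equation}
I use quark-flow notation~\cite{PQ}, which covers the physical theory and the lattice setup at once. The propagator at coincident points is
\begin{equation}
\langle\phi_{ij}\phi_{kl}\rangle=\delta_{il}\delta_{jk}\,g_{ij}-\delta_{ij}\delta_{kl}\,D_{ik}~,\qquad g_{ij}=\frac{M_{ij}^2}{8\pi^2F_\pi^2}\ln\frac{M_{ij}^2}{\mu^2}~,
\end{equation}
where $D_{ik}$ removes the flavor singlet. Define $S_i=\sum_kg_{ik}$, with $k$ running over sea quarks, and $G_i=S_i-D_{ii}$.

In units where the tree term is $Q_3$, the wave function renormalization and the two quartic terms of Eq.\eqref{eq:expand} give, respectively,
\begin{align}
&\tfrac1{24}Q_3\left(G_1+G_2+2G_3+2D_{13}+2D_{23}\right)~,\nonumber\\
-&\tfrac16Q_3\left(G_1+G_2+2G_3-D_{13}-D_{23}\right)~,\\
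&\tfrac14\textstyle\sum_kQ_kg_{3k}-\tfrac14Q_3\left(D_{33}+D_{12}+D_{13}+D_{23}\right)~.\nonumber
\end{align}
Together with the tree term they sum to
\begin{equation}
Q_3\,C+\tfrac14\sum_kQ_kg_{3k}~,\qquad C=1-\tfrac18(S_1+S_2+2S_3)+\tfrac18(D_{11}+D_{22}-2D_{12})~.\label{eq:tad}
\end{equation}

For a final $\pi^0$ there are two more contractions. In the last term of Eq.\eqref{eq:expand} one can contract the first field with the third, or the second with the fourth, and let a diagonal field create the pion. These add
\begin{equation}
\tfrac14(Q_u-Q_d)(g_\pi-g_K)~.\label{eq:pi0}
\end{equation}
The analogous contractions of the other quartic term cancel between $\bar uu$ and $\bar dd$.

It remains to consider the loop in which the two mesons from $\phi Q\partial\phi$ rescatter. Only their P-wave contributes to $\delta f_+$. At lowest order P-wave rescattering is a product of two vector currents, so the loop measures the overlap of $\phi Q\partial\phi$ with the vector current. This overlap is $Q_d+Q_u/2$ for $K\pi$ and $Q_s+Q_u/2$ for $K\eta$, and both vanish. In the quark-connected lattice setup the loop also vanishes, because the sea quarks are neutral and the lines 1 and 2 are degenerate.

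In the physical theory one has $S_1=2g_K+g_{ss}$ and $S_2=S_3=2g_\pi+g_K$. The singlet terms combine to $D_{11}+D_{22}-2D_{12}=g_{ss}+\frac12g_\pi-\frac32g_\eta$. Therefore
\begin{equation}
C=1-\tfrac1{16}\left(11g_\pi+10g_K+3g_\eta\right)~,\qquad\sum_kQ_kg_{3k}=\tfrac13(g_\pi-g_K)~.\label{eq:Cphys}
\end{equation}
As a check, setting $Q=1$ in Eq.\eqref{eq:tad} gives $1-\frac3{16}(g_\pi+2g_K+g_\eta)$. This is the tadpole part of the known one-loop $f_+$~\cite{GL}.

In the lattice setup at meson mass $\bar M$ the sum over sea charges is absent, and $C$ becomes
\begin{equation}
\bar C=1-g(\bar M^2)-\tfrac12\,g(\bar M_K^2)~,\qquad\bar M_K^2=M_K^2+\tfrac12(\bar M^2-M_\pi^2)~.\label{eq:Cbar}
\end{equation}

\subsection{Photon loops}\label{sec:photon}

At this order soft photons enter through the WZW part of $(T_{\mu\nu})_A$. It consists of a kaon pole proportional to $(q-P)_\nu$ and a contact term~\cite{BEG}. The pole does not contribute at $t=0$, since $\epsilon^{\mu\nu\alpha\lambda}(q-P)_\nu q_\alpha P_\lambda=0$. The loop with the contact term has no scale other than $m_\ell$. It is negligible for the electron, but gives a logarithm for the muon, as happens in leptonic decays~\cite{CR}.

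To find it, keep $(T_{\mu\nu})_A$ to first order in the meson momenta. The part relevant for $\delta f_+$ is proportional to $\epsilon_{\mu\nu\rho\tau}q^\rho k^\tau X(Q^2)$, with $k=p+p'$ and, by Eq.\eqref{eq:DGM},
\begin{equation}
X=(Q_++2Q_3)\,v+Z\,w~.
\end{equation}
The two $\epsilon$-tensors contract to $q^2k^\lambda-(q\cdot k)q^\lambda$. The coefficient of $k^\lambda$ is $q^2-q_\perp^2/3$, where $q_\perp$ is orthogonal to $p_\ell$. After a Wick rotation in the lepton rest frame, the lepton mass multiplies $X$ by
\begin{equation}
\mathcal K=\frac{8}{3\pi}\int_0^\pi d\theta\,\frac{\sin^2\theta\,(1-\frac13\sin^2\theta)}{1+(R^2-1)\cos^2\theta}=\frac{4(4R+5)}{9(1+R)^2}~,\qquad R=\sqrt{1+\frac{4m_\ell^2}{Q^2}}~.
\end{equation}
Using $R$ as the integration variable, one finds for $\Lambda\gg m_\ell$
\begin{equation}
\int_0^{\Lambda^2}dQ^2\,(1-\mathcal K)=m_\ell^2\,h(\Lambda)~,\qquad h(\Lambda)=\frac{10}{9}\ln\frac{\Lambda^2}{m_\ell^2}-\frac{17}{27}~.
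\end{equation}
Define $\Lambda_f$ by $\int_\varepsilon^\infty dQ^2f/Q^2\to f(0)\ln(\Lambda_f^2/\varepsilon)$ as $\varepsilon\to0$. The correction to the box is then
\begin{equation}
\delta_\ell=-\kappa\,m_\ell^2\left[(Q_++2Q_3)\,v(0)\,h(\Lambda_v)+Z\,w(0)\,h(\Lambda_w)\right]~.\label{eq:muon}
\end{equation}
By Eq.\eqref{eq:anomaly}, the coefficient of $\ln m_\ell^2$ vanishes for $K^0$ and equals $5\kappa m_\ell^2/(9\pi^2F_\pi^2)$ for $K^+$. The other lepton-mass terms carry no such logarithm and are expected to be about $m_\mu^2/\Delta\approx0.05$ times the $d$ term.

\subsection{Master formula}

Now choose the lattice mass so that $\Sigma$ takes its physical value:
\begin{equation}
\bar M^2=\tfrac12(M_K^2+M_\pi^2)\approx(364~\text{MeV})^2~.
\end{equation}
Expanding around an average mass is a familiar device in lattice spectroscopy~\cite{QCDSF}. Here it makes $H(\Sigma)$ and $B(\Sigma)$ cancel between the physical and the forward box. Eqs.\eqref{eq:tree} and \eqref{eq:tad}--\eqref{eq:Cbar} then give
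\begin{align}
\Box^{K^0}&=\Box_K(\bar M)+BL^0-\tfrac14c\Delta-d\Delta+\delta_\ell^{K^0}~,\nonumber\\
\Box^{K^+}&=2\Box_\pi(\bar M)-\Box_K(\bar M)+BL^+-\tfrac34c\Delta-d\Delta+\delta_\ell^{K^+}~,\label{eq:master}
\end{align}
with
\begin{equation}
L^0=-\tfrac13(C-\bar C)+\tfrac1{12}(g_\pi-g_K)~,\qquad L^+=\tfrac23(C-\bar C)+\tfrac13(g_\pi-g_K)~.
\end{equation}
The neglected terms are $1/N_c$-suppressed contact terms and terms of second order in the quark masses. The constant $d$, for which I have no sum rule, cancels in $\Box^{K^+}-\Box^{K^0}$.

\section{Application to $K_{\ell3}$}

I use $M_\pi^2=0.019$~GeV$^2$, $M_K^2=0.246$~GeV$^2$, $F_\pi=92.1$~MeV and the Gell-Mann--Okubo value of $M_\eta$. Contributions to $\Box$ are quoted in units of $10^{-3}$, in which $\kappa=0.4355$.

\subsection{$\Box_\pi(\bar M)$ and $\Box_K(\bar M)$}

Refs.\cite{Feng,Ma} give $\Box_\pi=0.671(28)$ and $\Box_K=0.278(44)$ at the physical pion mass. Ref.\cite{Yoo} gives $\Box_\pi=0.651(25)$ at the physical point and $\Box_K=0.230(15)$ extrapolated to the SU(3)-symmetric point. It finds no significant mass dependence in either quantity between 138 and 320~MeV, but does not quote the slopes.

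I take the weighted averages, $0.660(19)$ and $0.235(14)$. For the step to $\bar M$ I add errors of $0.030$ and $0.015$, which are my own assumption and are of the size of the errors in Ref.\cite{Yoo}. Thus
\begin{equation}
\Box_\pi(\bar M)=0.660(36)~,\quad\Box_K(\bar M)=0.235(21)~,\quad B=0.85~,\quad H=1.56~.
\end{equation}

\subsection{$L^0$ and $L^+$}

At $\mu^2=0.6$~GeV$^2$ one has $g_\pi=-0.098$, $g_K=-0.327$, $g_\eta=-0.299$, $g(\bar M^2)=-0.299$ and $g(\bar M_K^2)=-0.309$. Hence $C=1.328$ and $\bar C=1.453$, and
\begin{equation}
L^0=0.061~,\qquad L^+=-0.007~.
\end{equation}
The large individual logarithms mostly cancel. Both quantities run as $dL/d\ln\mu^2=\Delta/(48\pi^2F_\pi^2)$. I estimate the omitted $1/N_c$ terms by varying $\mu^2$ by a factor of two, which changes $BL$ by $0.033$.

\subsection{$c$}

To evaluate the sum rule \eqref{eq:sumrule} I need a model, and I use lowest meson dominance~\cite{KN}:
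\begin{equation}
f(Q^2)=\frac{\rho M^2+Q^2}{(Q^2+M^2)^2}~,\qquad\rho=f(0)M^2~.\label{eq:LMD}
\end{equation}
For $v$ I take $M^2=0.60$~GeV$^2$, so $\rho=2.69$. For $w$ I take $M^2=1.51$~GeV$^2$, so $\rho=2.26$.

Making the inner quark strange shifts the poles. I hold the $1/Q^2$ and $1/Q^4$ terms of each function fixed, as the OPE requires for their sum. Then $\delta f\propto(Q^2+M^2)^{-3}$, and
\begin{equation}
\delta I_f=-(\rho-1)\,\delta\ln M^2=\tfrac12\rho\,\delta\ln f(0)~.\label{eq:dI}
\end{equation}

In the vector channel, $\delta\ln M^2=\ln(M_\phi/M_\rho)=0.27$ predicts $\delta\ln v(0)=-0.34$. This can be compared with data. Let $x$ be the ratio of the photon couplings to the strange and the light line in $K^*\to K\gamma$. The neutral and charged widths, $116(10)$ and $50(5)$~keV~\cite{PDG}, give $(1+x)/(2-x)=1.54(10)$, so $\ln x=-0.20(6)$. The model has the right sign but is too large. I use the measured value in Eq.\eqref{eq:dI} and assign a 50\% error, $\delta I_v=-0.27(13)$.

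The axial channel has no such test. There $\delta\ln M^2=\ln(M_{f_1(1420)}/M_{a_1})=0.15$, and I assign a 100\% error, $\delta I_w=-0.19(19)$. Altogether,
\begin{equation}
c\Delta=\kappa\,(\delta I_v+\delta I_w)=-0.20(10)~.
\end{equation}

\subsection{$d$}

According to Table~\ref{tab:ops}, $d$ has two sources: LR operators with a mass insertion, and purely kinematic terms. For the first I apply the counting rule of Ref.\cite{SGGM2} to the leading LR coefficient, which gives $0.18\,b=0.077$.

The size of the second can be read from the vector-meson pole, $1/\{(M^2-q^2)[M^2-(q+p')^2]\}$. With Feynman parameters $x_a$ and $x_c$ for these two factors and $x_\ell$ for the lepton, its box is proportional to
\begin{equation}
\int d^3x\left[\frac2{\mathcal D}+\frac{2\xi x_\ell x_c\Delta}{3\mathcal D^2}\right]=\frac1{M^2}\left[1+\frac{7M_\pi^2+4\xi\Delta}{18M^2}+\dots\right]~,
\end{equation}
where $\mathcal D=(x_a+x_c)M^2-x_c(1-x_c)M_\pi^2-\xi x_\ell x_c\Delta$. At $\xi=1/2$ the relative correction is $(\frac7{18}\bar M^2-\frac1{12}\Delta)/M^2$, and the crossed graph has the opposite sign of $\Delta$. Since $\kappa I_v=0.99$, the kinematic part of $d\Delta$ is about $0.03$. I treat both sources as errors:
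\begin{equation}
d\Delta=0.00(8)~.
\end{equation}

\subsection{$\delta_\mu$}

Eq.\eqref{eq:LMD} gives $\ln\Lambda_f^2=\ln M^2-1+1/\rho$, so $h(\Lambda_v)=3.10$ and $h(\Lambda_w)=4.20$. Eq.\eqref{eq:muon} then yields
\begin{equation}
\delta_\mu^{K^+}=-0.08(2)~,\qquad\delta_\mu^{K^0}=-0.01(1)~.
\end{equation}
The model enters only under the logarithm. The errors allow for SU(3) breaking and for terms of order $m_\mu^4$.

\subsection{Final result of $\delta_\text{EM}^{K\ell}$ and $V_{us}$}

For the electron channels, Eq.\eqref{eq:master} gives
\begin{align}
\Box^{K^0}&=0.337(21)_\text{lat}(25)_c(80)_d(33)_{N_c}(26)_\text{2nd}\times10^{-3}~,\nonumber\\
\Box^{K^+}&=1.229(75)_\text{lat}(75)_c(80)_d(33)_{N_c}(35)_\text{2nd}\times10^{-3}~.
\end{align}
The labels stand for:
\begin{enumerate}
\item lat: the forward lattice boxes at $\bar M$;
\item $c$, $d$: the two constants;
\item $N_c$: the omitted $1/N_c$ contact terms;
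\item 2nd: second-order terms, estimated as $0.18^2\,(|Q_+H|+|Q_3B|)$.
\end{enumerate}
All but the first form the new NF error. Like the error they replace, they are estimates and not bounds. Substituting these boxes for Eq.\eqref{eq:old} leads to Table~\ref{tab:final}.

\begin{table}
\centering
\begin{tabular}{ccccccccc}
\hline
Mode & Ref.\cite{SGGM2} & Shift & This work & inel & lat & NF & LEC & $e^2p^4$\\
\hline
$K^0_{e3}$ & $116\pm3.2$ & $+1.2$ & $117\pm3.4$ & 2 & 0.4 & 1.9 & -- & 2\\
$K^+_{e3}$ & $21\pm4.7$ & $+3.3$ & $24\pm3.6$ & 2 & 1.5 & 2.4 & -- & 1\\
$K^0_{\mu3}$ & $154\pm3.7$ & $+1.0$ & $155\pm4.0$ & 2 & 0.4 & 1.9 & 2 & 2\\
$K^+_{\mu3}$ & $5\pm5.4$ & $+1.7$ & $7\pm4.5$ & 2 & 1.5 & 2.4 & 2 & 2\\
\hline
\end{tabular}
\caption{$\delta_\text{EM}^{K\ell}$ and its error budget, in units of $10^{-4}$. The inelastic (inel), low-energy constant (LEC) and $e^2p^4$ errors are those of Ref.\cite{SGGM2}.\label{tab:final}}
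\end{table}

In the charged channels the NF error falls from $3.8\times10^{-4}$ to $2.4\times10^{-4}$. The gain is larger in the difference between charged and neutral modes, which is the quantity needed to extract $\delta^{K\pi}_\text{SU(2)}$ from data. There $d$ drops out. Treating the last two errors as uncorrelated between channels, I find
\begin{equation}
2\left(\Box^{K^+}-\Box^{K^0}\right)=17.8(2.3)\times10^{-4}~,
\end{equation}
whereas Eq.\eqref{eq:old} with its NF errors gives $15.7(4.5)\times10^{-4}$.

In the neutral channels the NF error rises from $1.0\times10^{-4}$ to $1.9\times10^{-4}$. The earlier estimate was proportional to $\Box_K=(H-B)/3$, in which two larger terms partly cancel. Eq.\eqref{eq:master} shows that the correction does not share this cancellation: the chiral logarithm $2BL^0$ alone is $1.0\times10^{-4}$.

The shifts in Table~\ref{tab:final} lower $|V_{us}|$ by between $1\times10^{-5}$ and $4\times10^{-5}$, depending on the channel. I have not repeated the correlated fit. Since it is dominated by the neutral modes, the $N_f=2+1+1$ value $0.22308$ of Refs.\cite{Seng25,SGGM2} moves by about $-2\times10^{-5}$:
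\begin{equation}
|V_{us}|_{K_{\ell3}}\approx0.22306(39)_\text{lat}(39)_K(3)_\text{HO}~.
\end{equation}
Its errors, from $f_+(0)$, the kaon inputs and $S_\text{EW}$, are unchanged at this precision.

\section{Summary}

\begin{itemize}
\item The axial $\gamma W$-box in $K_{\ell3}$ was previously known only in the forward SU(3) limit. Eq.\eqref{eq:master} extends it to first order in SU(3) breaking, with the full one-loop logarithms and the contact terms of leading order in $1/N_c$.
\item Forward lattice boxes at $\bar M\approx364$~MeV absorb all but two of the new constants. One of the two obeys the sum rule \eqref{eq:sumrule}, and the other cancels between $K^+$ and $K^0$.
\item The chiral anomaly produces a muon-mass logarithm in $\delta f_+$, which lowers the $K^+_{\mu3}$ rate by $1.6(4)\times10^{-4}$.
\item With a resonance estimate of $c$ and a power-counting estimate of $d$, the largest uncertainty of $\delta_\text{EM}^{K\ell}$ shrinks by more than a third. The box uncertainty in the $K^+$--$K^0$ difference is halved.
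\item The neutral channels and the total error of $V_{us}$ are not improved, and the unitarity deficit remains. A forward lattice calculation with a heavy spectator would fix $c$ without a model, while $d$ requires unequal initial and final masses.
\end{itemize}

\end{document}
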